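\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}

\title[H\"older continuity of local Lipschitz Killing curvatures]{Whitney stratifications and the H\"older continuity of local Lipschitz Killing curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the local Lipschitz Killing curvatures of a set definable in a polynomially bounded o-minimal structure are locally H\"older along Whitney strata, and we find the best exponent in terms of the rates in Whitney's conditions. Condition (a) can be replaced by transversality to the normal slices, and regularity is needed only at the point considered. In an arbitrary o-minimal structure we determine the optimal modulus of continuity for prescribed rates. These rates force continuity exactly when they satisfy Verdier's condition or a Dini condition.
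\end{abstract}

\maketitle
\parskip .12cm

\section{Introduction}

Let $A\subset\R^n$ be a closed set of dimension $l$, definable in an o-minimal structure. The simplest metric invariant of a point $y\in A$ is the density
$$\Theta(A,y)=\lim_{r\to0}\frac{\cH^l(A\cap\B^n_{(y,r)})}{\mu_lr^l},$$
studied in the subanalytic case by K. Kurdyka and G. Raby \cite{kr}. Here $\B^n_{(y,r)}$ is a closed ball and $\mu_l$ is the volume of the unit ball of $\R^l$. The density belongs to a family of invariants due to A. Bernig and L. Br\"ocker \cite{bb}. For a compact definable set $Z$ put
\begin{equation}\label{eq:LK}
\Lambda_k(Z)=c(n,k)\int_{\mathbb G_n^k}\int_P\chi\big(Z\cap\pi_P^{-1}(z)\big)\,d\cH^k(z)\,dP,
\end{equation}
where $\pi_P$ is the orthogonal projection onto the $k$-plane $P$, and $c(n,k)$ is chosen so that $\Lambda_k=\cH^k$ on sets of dimension $k$. The \textbf{local Lipschitz Killing curvatures} of $A$ at $y$ are the numbers
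$$\Lambda_k^\loc(A,y)=\lim_{r\to0}\frac{\Lambda_k(A\cap\B^n_{(y,r)})}{\mu_kr^k}.$$
One has $\Lambda_l^\loc=\Theta$ and $\Lambda_0^\loc=1$, so we always take $1\le k\le n$.

D. Trotman conjectured that the density of a subanalytic set varies continuously along Whitney strata. This was proved by G. Comte \cite{comte} under the stronger condition (w), and by G. Valette \cite{v08} in general. G. Comte and M. Merle \cite{cm} treated all the $\Lambda_k^\loc$ under condition (w). N. Nguyen and G. Valette \cite{nv} then showed that the $\Lambda_k^\loc$ are continuous along Whitney strata if the structure is polynomially bounded, and locally Lipschitz along (w)-regular strata in any structure. Without polynomial boundedness the density can jump along a Whitney stratum. This was found by Trotman and Valette \cite{tv}, who also proved that the density is continuous under an integral form $(r_{\int})$ of Kuo's ratio test.

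The proofs in \cite{v08,nv} restrict the stratification to an arc in the stratum, where the ratio test is available, and conclude by curve selection. They give a power estimate along each arc, but no modulus of continuity on a stratum of dimension at least two. The recent survey \cite{v25} points out that the continuity obtained in this way is not guaranteed to be of H\"older type, even for the density.

In this paper we determine the modulus of continuity. Let $Y$ be a stratum and let $\rho$ be the distance to $Y$ in a chart in which $Y$ is linear. Whitney's conditions say that two angles tend to zero. The angle $a$ is between $Y$ and the tangent spaces of the other strata, and the angle $b$ is between these tangent spaces and the secants normal to $Y$ (Definition \ref{def:ab} gives the precise normalization). In a polynomially bounded structure there are exponents with $a\le C\rho^\alpha$ and $b\le C\rho^\beta$, where $\alpha\le1$ and $\beta>0$. Our main result, Theorem \ref{thm:main}, is that locally on $Y$
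\begin{equation}\label{eq:intro}
|\Lambda_k^\loc(A,y)-\Lambda_k^\loc(A,y')|\le C|y-y'|^\gamma,\qquad\gamma=\frac{\beta}{1-\alpha+\beta}.
\end{equation}
The exponent is best possible for every $\alpha$, $\beta$ and $k$. The theorem includes the range $\alpha\le0$, in which condition (a) may fail: it is enough that the strata be transverse to the slices normal to $Y$ and asymptotically radial inside these slices. Moreover, the jump of $\Lambda_k^\loc$ at any point is at most a constant times the upper limit of $b$ at that point. Hence Whitney's condition at a single point gives a H\"older estimate at that point (Theorem \ref{thm:point}).

In an arbitrary o-minimal structure, suppose that $a\le\rho\,\kappa(\rho)$ and $b\le\eta(\rho)$, with $\kappa\ge1$ nonincreasing and $\eta$ nondecreasing. Apart from the Lipschitz case, in which $\kappa$ is bounded, the optimal modulus is
$$h\longmapsto\min\Big\{1,\ \inf_{\sigma}\Big(\int_0^\sigma\frac{\eta(s)}s\,ds+h\,\kappa(\sigma)\Big)\Big\}$$
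up to a constant factor (Theorems \ref{thm:modulus} and \ref{thm:sharp}). So the rates force continuity if and only if $\kappa$ is bounded or $\int_0\eta(s)\,ds/s$ converges. We also recover the Lipschitz theorem of \cite{nv} and extend the $(r_{\int})$ theorem of \cite{tv} to all the curvatures. All our upper bounds remain true when $\chi$ is replaced in \eqref{eq:LK} by any numerical homotopy invariant.

The idea is to remove a tube of radius $\sigma$ around $Y$ and to slide the rest of $A$ radially onto $Y$. The curvatures of the new set are Lipschitz along $Y$, with a constant governed by $a$, while the error made in sliding is governed by $b$. As in \cite{nv}, we compare plane sections outside a small exceptional set. We obtain this set from discriminants of projections, whose use in this problem goes back to \cite{comte,cm}.

Section 2 fixes the notation and defines $a$ and $b$. Section 3 bounds the measure of the plane sections whose topology changes when a definable set moves. The key estimate (Proposition \ref{prop:key}), the theorems and the examples are in Section 4.

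\section{Definable stratifications}

\subsection{O-minimal structures}
We fix an o-minimal structure $\cD$ on $(\R,+,\cdot)$, to which the word \textbf{definable} refers. It is \textbf{polynomially bounded} if every definable function on $(0,1)$ is $O(s^{-N})$ at $0$ for some $N$. In that case a definable function that tends to $0$ at $0$ is $O(s^\beta)$ for some $\beta>0$.

We use freely the monotonicity theorem, $C^p$ cell decomposition with parameters, definable choice, Sard's theorem for definable $C^1$ maps, and the finiteness of the length of a bounded definable arc (see \cite{coste,dries,dm}). We also need two facts from \cite{coste}.

1) Hardt's theorem. The parameter space of a definable family of sets splits into finitely many definable pieces, on each of which the homeomorphism type is constant.

2) If $h\ge0$ is continuous and definable on a compact definable set, then $\{h=0\}$ is a deformation retract of $\{h\le\eps\}$ for all small $\eps>0$. This follows from the triangulation of definable functions.

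\subsection{Stratifications}
A \textbf{stratification} is a finite partition into definable $C^2$ submanifolds. Let $X,Y$ be disjoint submanifolds and $y\in Y$. Consider sequences $x_j\in X$ and $y_j\in Y$ tending to $y$, such that $T_{x_j}X$ tends to a plane $T$ and the line $\R(x_j-y_j)$ converges. The pair $(X,Y)$ satisfies at $y$
\begin{itemize}
\item \textbf{condition (a)} if $T$ always contains $T_yY$;
\item \textbf{condition (b)} if $T$ always contains the limit line;
\item \textbf{condition (w)} if $\delta(T_{y'}Y,T_xX)\le C|x-y'|$ for $x\in X$, $y'\in Y$ near $y$.
\end{itemize}
Here $\delta(M,N)$ is the largest distance from a unit vector of $M$ to $N$. For definable manifolds, (w) $\Rightarrow$ (b) $\Rightarrow$ (a); see \cite{tv,mather}. A \textbf{Whitney stratification} is one in which (b) holds everywhere for all pairs of strata. Transverse intersections of Whitney stratifications, and their preimages under submersions, are again Whitney stratifications \cite{gwpl}.

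We use \textbf{Thom's first isotopy lemma} \cite{gwpl,mather} in the following form. Let $J$ be an open interval and let $Z\subset\R^n\times J$ be locally closed and Whitney stratified. If the projection $Z\to J$ is proper and is a submersion on each stratum, then all its fibres are homeomorphic.

\subsection{Rates in Whitney's conditions}\label{sec:setting}
Let $A\subset\R^n$ be closed and definable. Let $Y\subset A$ be a definable $C^2$ submanifold of dimension $d$, with $0<d<n$, and put $m=n-d$. Given $y_0\in Y$, choose a definable $C^2$ diffeomorphism
$$\Phi:U\to Q=\{(q,t)\in\R^m\times\R^d:\ |q|<4R,\ |t|<4R\}$$
of a neighborhood $U$ of $y_0$, with $\Phi(y_0)=0$ and $\Phi(Y\cap U)=Q\cap\{q=0\}$. We take $R\le1$ so small that $\Phi$, $\Phi^{-1}$ and $d\Phi$ are Lipschitz, and that all convex combinations of the maps $d_x\Phi$, $x\in U$, have uniformly bounded inverses. Any such chart may be used to measure angles. Curvatures are always computed in the original space.

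We assume given a Whitney stratification $\Sigma$ of
$$A'=\Phi(A\cap U)\setminus\{q=0\}.$$
Nothing is assumed yet about its behavior near $\{q=0\}$.

Let $x=(q,t)$ lie in the stratum $X\in\Sigma$ and put $\theta=q/|q|$. We decompose a vector $\xi\in\R^m\times\R^d$ as $\xi=(\xi_\circ+\xi_\rho\theta,\xi_t)$, with $\xi_\circ\perp\theta$ and $\xi_\rho\in\R$.

\begin{dfn}\label{def:ab}
Let $a(x)$ and $b(x)$ be the least nonnegative constants such that
$$|\xi_t|\le a(x)|\xi_\circ|,\qquad|\xi_\rho|\le b(x)|\xi_\circ|\qquad\text{for all }\xi\perp T_xX,$$
with the value $\infty$ if there is no such constant. We call $\Sigma$ \textbf{admissible} if $a$ is finite and $b$ is bounded on $A'$.
\end{dfn}

Suprema of $a$ and $b$ are always taken over points of $A'$, and $\sup\emptyset=0$.

If $X$ is transverse to the slices $\{t=\mathrm{const}\}$, then $b(x)$ is the tangent of the angle between $\theta$ and the slice of $X$ through $x$. Thus admissibility means that the strata are transverse to the slices and that this angle stays away from $\pi/2$.

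Put $\delta_a=\delta(\{0\}\times\R^d,T_xX)$ and $\delta_b=\delta(\R(\theta,0),T_xX)$. These are the maxima of $|\xi_t|$ and $|\xi_\rho|$ over the unit normals $\xi$. Hence $\delta_a\le a$ and $\delta_b\le b$. Conversely, $a\le2\delta_a$ and $b\le2\delta_b$ as soon as $\delta_a,\delta_b\le1/2$. It follows that \emph{the strata satisfy (b) over $Y$ at $y$ if and only if $a(x)$ and $b(x)$ tend to $0$ as $x\to\Phi(y)$}. If this holds at $y_0$, then $\Sigma$ is admissible for small $R$. Under condition (w) we have in addition $a\le C|q|$.

\begin{lem}\label{lem:lift}
Suppose that $a$ and $b$ are finite.
\begin{enumerate}
\item The functions $a$ and $b$ are upper semicontinuous on $A'$.
\item For $x\in X\in\Sigma$, $c\in\R$ and $e\in\R^d$, there is $w\in\R^m$ such that
$$w\perp\theta,\qquad(w+c\theta,e)\in T_xX,\qquad|w|\le b(x)|c|+a(x)|e|.$$
In particular, the strata are transverse to the cylinders $\{|q|=\mathrm{const}\}$.
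\end{enumerate}
\end{lem}

\begin{proof}
Finiteness means that $\xi_\circ\ne0$ for every nonzero normal $\xi$.

(1) By condition (a) for $\Sigma$, the pairs $(x,\xi)$ with $\xi$ a unit normal at $x$ form a closed subset of $A'\times S^{n-1}$. The functions $|\xi_t|/|\xi_\circ|$ and $|\xi_\rho|/|\xi_\circ|$ are continuous on this set, and $a$, $b$ are their maxima over the fibres.

(2) The map $\xi\mapsto\xi_\circ$ is injective on $T_xX^\perp$. So $\xi_\circ\mapsto-c\xi_\rho-\langle\xi_t,e\rangle$ is a well defined linear form on a subspace of $\theta^\perp$, of norm at most $b|c|+a|e|$. Let $w$ be the vector of this subspace that represents it. Then $(w+c\theta,e)$ is orthogonal to every normal.
\end{proof}

\section{Preliminary results on definable families}

The first lemma is in the spirit of the preparation theorem of \cite{ds}. We give a direct proof.

\begin{lem}\label{lem:nolog}
Suppose that $\cD$ is polynomially bounded. For every definable family of $C^1$ functions $f$, each defined on an open subinterval of $(0,\infty)$, there is a constant $C$ such that
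$$\int|f'(s)|\,ds\le C\sup_s|sf'(s)|.$$
\end{lem}

\begin{proof}
Write $g(s)=sf'(s)$. We claim that for some $\eps\in(0,1)$ there is no member of the family and no interval $[s_1,s_1/\eps]$ on which $g$ is $C^1$, does not vanish and satisfies $|sg'|\le\eps|g|$.

Otherwise we can choose such an $f$ and such an $s_1$ definably in $\eps$. Put
$$h_\eps(x)=\frac{f(s_1x)-f(s_1)}{g(s_1)},\qquad1\le x\le1/\eps.$$
Then $xh_\eps'(x)=g(s_1x)/g(s_1)$ lies between $x^{-\eps}$ and $x^\eps$. Thus $\log x=\lim_{\eps\to0}h_\eps(x)$ is definable on $[1,\infty)$. So is its inverse, which contradicts polynomial boundedness. This proves the claim.

Now cut the domain of $f$ into a uniformly bounded number of points and open intervals, such that on each interval $g$ is $C^1$ and one of the following holds: $g=0$; or $g\ne0$ and $|sg'|\le\eps|g|$; or $|sg'|>\eps|g|>0$. In the second case $\int|g|\,ds/s\le\log(1/\eps)\sup|g|$ by the claim. In the third case $g$ is monotone and of constant sign, so $\int|g|\,ds/s\le\eps^{-1}\int|g'|\le\eps^{-1}\sup|g|$.
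\end{proof}

Let $O\subset\R^n$ be the open ball of center $0$ and radius $2$. For $W\subset O\times\R$ we write $W_s=\{u:(u,s)\in W\}$.

\begin{dfn}
Let $I=[s_0,s_1]$ and let $v:I\to[0,\infty)$ be definable. A \textbf{motion over $I$ of speed at most $v$} is a closed definable subset $Z$ of $O\times J$, for some open interval $J\supset I$, with a Whitney stratification that has the following property. At each point $(u,s)$ of a stratum $W$ with $s\in I$, there is a vector $(\dot u,1)\in T_{(u,s)}W$ with $|\dot u|\le v(s)$.

A family of motions is \textbf{definable} if $I$ and the parts of the strata over $I$ depend definably on the parameter.
\end{dfn}

We put $[v]=\int_Iv(s)\,ds$. If $\cD$ is polynomially bounded and $s_0>0$, the statements below also hold with $[v]=\sup_Isv(s)$.

\begin{lem}\label{lem:sweep}
Consider a definable family of motions and a definable family of $C^1$ maps $\phi:O\to[-4,4]^l$ with $\|d\phi\|\le5$. There is a constant $C$ with the following property. If a motion of the family has speed at most $v$, then the set of $z\in\R^l$ that are critical values of $\phi|_{W_s}$, for some stratum $W$ and some $s\in I$, has measure at most $C[v]$.
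\end{lem}

\begin{proof}
Let $\Delta\subset\R^l\times I$ be the set of pairs $(z,s)$ such that $z$ is a critical value of some $\phi|_{W_s}$. We must bound the measure of its projection to $\R^l$. By Sard's theorem $\dim\Delta_s<l$ for all $s$, so $\dim\Delta\le l$. Let $\Delta^{\rm reg}$ be the set of points near which $\Delta$ is a $C^1$ hypersurface, and let $(\nu,\nu_0)\in\R^l\times\R$ be a unit normal there. We have $\dim(\Delta\setminus\Delta^{\rm reg})<l$.

Put $G(u,s)=(\phi(u),s)$. Choose definably a critical point $(u,s)$ above each point of $\Delta$. On a dense open subset of $\Delta^{\rm reg}$ this section of $G$ is $C^1$ and locally takes its values in one stratum $W$. There $T\Delta\subset dG(T_{(u,s)}W)$. The right side has dimension at most $l$, because $u$ is critical for $\phi|_{W_s}$. So the two spaces are equal, and $(d\phi(\dot u),1)\in T\Delta$. This gives
\begin{equation}\label{eq:normal}
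|\nu_0|\le5v(s)|\nu|.
\end{equation}
By continuity, \eqref{eq:normal} holds on all of $\Delta^{\rm reg}$, except possibly over the finitely many discontinuities of $v$.

For $1\le i\le l$, let $\Delta^i\subset\Delta^{\rm reg}$ be the set where $|\nu_i|=\max_{1\le j\le l}|\nu_j|>0$. By \eqref{eq:normal} these sets cover $\Delta$ up to a set of dimension less than $l$, whose projection is negligible.

Fix $i$ and the coordinates $z_j$, $j\ne i$. By the implicit function theorem, the corresponding slice of $\Delta^i$ is locally contained in the graph of a function of $s$. By cell decomposition, the slice is a union of a uniformly bounded number of points and of graphs $z_i=f(s)$ of $C^1$ functions on open intervals. These functions belong to finitely many definable families. Outside a finite set they satisfy
$$|f'(s)|=|\nu_0/\nu_i|\le5\sqrt l\,v(s).$$
The image of $f$ has length at most $\int|f'|\le C[v]$, where we use Lemma \ref{lem:nolog} for the second meaning of $[v]$. Integrating over the $z_j\in[-4,4]$ and summing over $i$ completes the proof.
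\end{proof}

Let $V_k$ be the space of linear maps $p:\R^n\to\R^k$ with $pp^*=\mathrm{id}$, with its invariant probability measure. Give $\Omega_k=V_k\times\B^k_{(0,1)}\times[0,1]$ the product measure, and let $\Omega$ be the disjoint union of $\Omega_1,\dots,\Omega_n$. To $\omega=(p,z,\lambda)$ we associate the possibly empty disc
$$K_\omega=\{u\in\R^n:\ p(u)=z,\ |u|^2\le\lambda\}.$$
For definable sets $Z,Z'$ whose traces on $O$ are closed in $O$, define
$$D(Z,Z')=\operatorname{meas}\{\omega\in\Omega:\ Z\cap K_\omega\text{ and }Z'\cap K_\omega\text{ are not homotopy equivalent}\}.$$
The set on the right is definable by Hardt's theorem, and $D$ is a bounded pseudometric.

The next statement is a quantitative form of the isotopy lemma. Related linear bounds, for sets joined by homotopy equivalences with small displacement, appear in \cite{nv} and \cite{cc}.

\begin{pro}\label{prop:motion}
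For every definable family of motions there is a constant $C$ such that $D(Z_{s_0},Z_{s_1})\le C[v]$ whenever a motion $Z$ of the family has speed at most $v$.
\end{pro}

\begin{proof}
Fix $p\in V_k$ and apply Lemma \ref{lem:sweep} to $\phi=p$ and to $\phi=(p,|u|^2)$. Outside a set of pairs $(z,\lambda)$ of measure at most $C[v]$, we have $|z|^2\ne\lambda$, and both the relative interior and the boundary of $K_\omega$ are transverse to every $W_s$, $s\in I$.

By condition (a) and compactness, this transversality and the submersivity of the projection to $J$ persist at the points of $Z\cap(K_\omega\times J')$, for some open interval $J'\supset I$. This set is therefore Whitney stratified, and its projection to $J'$ is a proper stratified submersion. By the isotopy lemma, $Z_{s_0}\cap K_\omega$ and $Z_{s_1}\cap K_\omega$ are homeomorphic. It remains to integrate over $p$ and to sum over $k$.
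\end{proof}

\begin{lem}\label{lem:thick}
Let $Z$ be definable and closed in $O$. Let $h\ge0$ be a continuous definable function on $O$ with $\{h=0\}\subset Z$. Then $D(Z,Z\cup\{h\le\eps\})\to0$ as $\eps\to0$.
\end{lem}

\begin{proof}
Fix $\omega$ and put $N=K_\omega\cap\{h\le\eps\}$. For small $\eps$, both $N$ and $N\cap Z$ deformation retract onto $K_\omega\cap\{h=0\}$. So the inclusion $N\cap Z\subset N$ is a homotopy equivalence. The pair is triangulable, hence $N\cap Z$ is a strong deformation retract of $N$. Extending by the identity, we retract $(Z\cap K_\omega)\cup N$ onto $Z\cap K_\omega$. The lemma follows by dominated convergence.
\end{proof}

\section{H\"older continuity of local Lipschitz Killing curvatures}

\subsection{Curvatures and plane sections}
For closed definable sets $A_1,A_2\subset\R^n$ and points $y_i\in A_i$, put
$$D^\loc\big((A_1,y_1),(A_2,y_2)\big)=\lim_{r\to0}D\Big(\frac{A_1-y_1}r,\frac{A_2-y_2}r\Big).$$
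For each $\omega$, the homotopy types of the two sections are constant for small $r$ by Hardt's theorem. So the limit exists by dominated convergence. When $A_1=A_2=A$ we write $D^\loc(y_1,y_2)$.

\begin{lem}\label{lem:LK}
There is a constant $C$, depending only on $A_1$ and $A_2$, such that
$$|\Lambda_k^\loc(A_1,y_1)-\Lambda_k^\loc(A_2,y_2)|\le C\,D^\loc\big((A_1,y_1),(A_2,y_2)\big).$$
\end{lem}

\begin{proof}
By \eqref{eq:LK} and a change of scale,
$$c(n,k)\int_{\Omega_k}\chi\Big(\frac{A_i-y_i}r\cap K_\omega\Big)d\omega=\int_0^1r^{-k}\Lambda_k\big(A_i\cap\B^n_{(y_i,r\sqrt\lambda)}\big)\,d\lambda.$$
By Hardt's theorem, the Euler characteristics on the left are bounded independently of $y_i$, $r$ and $\omega$. As $r\to0$, the right side tends to $\frac{2\mu_k}{k+2}\Lambda_k^\loc(A_i,y_i)$. Subtracting the two identities gives the result.
\end{proof}

The same proof applies with any numerical homotopy invariant in place of $\chi$. For instance, the number of connected components gives the local Vitushkin variations. It is therefore enough to estimate $D^\loc$.

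\subsection{Whitney condition (b)}
We return to the setting of Section \ref{sec:setting}. For $y\in Y\cap U$ write $\Phi(y)=(0,t_y)$, and let $Y_R=\{y\in Y\cap U:|t_y|<R\}$. Put
\begin{gather*}
a_\sigma(t)=\sup\{a(q,t):|q|=\sigma\},\\
b_y(s)=\sup\{b(q,t):|q|\le s,\ |t-t_y|\le s\},\qquad e_y(\sigma)=\int_0^\sigma\frac{b_y(s)}s\,ds.
\end{gather*}

\begin{pro}\label{prop:key}
Suppose that $\Sigma$ is admissible. There is a constant $C$ such that for all $y,y'\in Y_R$ and $0<\sigma\le R$,
\begin{equation}\label{eq:key}
D^\loc(y,y')\le C\Big(e_y(\sigma)+e_{y'}(\sigma)+\int_{[t_y,t_{y'}]}\Big(1+\frac{a_\sigma(t)}\sigma\Big)d\cH^1(t)\Big).
\end{equation}
If $\cD$ is polynomially bounded, then $e_y(\sigma)+e_{y'}(\sigma)$ can be replaced by $b_y(2\sigma)+b_{y'}(2\sigma)$.
\end{pro}

\begin{proof}
The constants below do not depend on $y,y',\sigma$, nor on the auxiliary parameters $r$ and $\eps$.

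\textit{\underline{Step 1}: a two-parameter family of sets.}
Let $L$ be twice a Lipschitz constant of $\Phi$. Take $r>0$ so small that $2Lr\le\sigma$ and that $U$ contains the balls of radius $2r$ around $y$ and $y'$. For $u\in O$ put
$$F_\tau(u)=(1-\tau)\Phi(y+ru)+\tau\Phi(y'+ru),\qquad t_\tau=(1-\tau)t_y+\tau t_{y'}.$$
By the choice of the chart, for $\tau\in[0,1]$ we have
\begin{equation}\label{eq:F1}
|F_\tau(u)-(0,t_\tau)|\le Lr,\qquad\|(d_uF_\tau)^{-1}\|\le C/r.
\end{equation}
Since $d\Phi$ is Lipschitz, we also have
\begin{equation}\label{eq:F2}
\begin{split}
|\partial_\tau F_\tau(u)-(0,t_{y'}-t_y)|&=\Big|\int_0^1(d_{y'+\lambda ru}\Phi-d_{y+\lambda ru}\Phi)(ru)\,d\lambda\Big|\\
&\le Cr|t_{y'}-t_y|.
\end{split}
\end{equation}

Let $E_\zeta(q,t)=(q+\zeta q/|q|,t)$ be the radial shift by $\zeta$. For $\zeta\in[0,\sigma]$ and small $\eps\ge0$, define
\begin{gather*}
A^{\zeta,\eps}=\{(q,t)\in Q:\ |q|<R,\text{ and }|q|\le\eps\text{ or }E_\zeta(q,t)\in A'\},\\
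Z^\eps(\tau,\zeta)=F_\tau^{-1}(A^{\zeta,\eps})\subset O.
\end{gather*}
The sets $Z^0(0,0)$ and $Z^0(1,0)$ are the traces on $O$ of $(A-y)/r$ and $(A-y')/r$. We fix $\eps>0$ and let $(\tau,\zeta)$ run along the three segments
$$(0,0)\to(0,\sigma),\qquad(0,\sigma)\to(1,\sigma),\qquad(1,0)\to(1,\sigma).$$

\textit{\underline{Step 2}: the stratification.}
Parametrize one of these segments affinely by $s\in I$. Extend the formulas to a slightly larger open interval $J$, on which $\zeta(s)>-\eps/2$. The map $E(q,t,s)=E_{\zeta(s)}(q,t)$ is a submersion on $\{|q|>\eps/2\}$. We partition $\{(q,t,s):(q,t)\in A^{\zeta(s),\eps}\}$ into the sets
\begin{gather*}
\{|q|<\eps\},\qquad\{|q|=\eps\}\setminus E^{-1}(A'),\\
\{|q|=\eps\}\cap E^{-1}(X),\qquad\{|q|>\eps\}\cap E^{-1}(X)\qquad(X\in\Sigma).
\end{gather*}
By Lemma \ref{lem:lift}, each $E^{-1}(X)$ is transverse to the cylinder $\{|q|=\eps\}$. So the sets in the second line form a Whitney stratification of a relatively closed set. Adding those in the first line preserves condition (b), since one is open and the other is open in the cylinder.

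Pulling back by the local diffeomorphism $(u,s)\mapsto(F_{\tau(s)}(u),s)$, we get a closed Whitney stratified subset of $O\times J$ with fibres $Z^\eps(\tau(s),\zeta(s))$. Over $I$, its strata depend definably on $(y,y',\sigma,r,\eps)$.

\textit{\underline{Step 3}: the speed.}
Let $(u,s)$ be a point of this set with $s\in I$. Put $(q,t)=F_\tau(u)$ and $e=\dot\tau\,(t_{y'}-t_y)$.

Suppose that $(q,t,s)$ lies in a stratum of the second line, and let $x=E(q,t,s)\in X$. Take $w$ from Lemma \ref{lem:lift} with $c=\dot\zeta$, and put
$$\dot q=\frac{|q|}{|q|+\zeta}\,w.$$
Then $\dot q\perp q$ and $dE(\dot q,e,1)=(w+\dot\zeta\theta,e)\in T_xX$. Hence $(\dot q,e,1)$ is tangent to the stratum. For the strata of the first line the same is true with $\dot q=0$.

The corresponding tangent vector at $(u,s)$ is $(\dot u,1)$, where
$$\dot u=(d_uF_\tau)^{-1}\big((\dot q,e)-\dot\tau\,\partial_\tau F_\tau(u)\big).$$
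By \eqref{eq:F1} and \eqref{eq:F2}, $|\dot u|\le C(|e|+|\dot q|/r)$. Since $|q|\le Lr$, we have $|q|/(|q|+\zeta)\le Lr/(Lr+\zeta)$. Therefore
\begin{equation}\label{eq:speed}
|\dot u|\le C\Big(|e|+\frac{b(x)|\dot\zeta|+a(x)|e|}{\zeta+Lr}\Big),
\end{equation}
the fraction being absent for the strata of the first line. The point $x=(q',t)$ satisfies $\zeta\le|q'|\le\zeta+Lr$ and $|t-t_\tau|\le Lr$.

\textit{\underline{Step 4}: conclusion.}
On the first segment take $s=\zeta+Lr\in[Lr,\sigma+Lr]$. Then $e=0$, and by \eqref{eq:speed} the motion has speed at most $Cb_y(s)/s$. Proposition \ref{prop:motion} gives
$$D\big(Z^\eps(0,0),Z^\eps(0,\sigma)\big)\le C\int_{Lr}^{\sigma+Lr}\frac{b_y(s)}s\,ds.$$
The integral tends to $e_y(\sigma)$ as $r\to0$. If $\cD$ is polynomially bounded, the same proposition also gives the bound $Cb_y(2\sigma)$. The third segment is treated in the same way, with $y'$ in place of $y$.

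On the second segment take $s=\tau$. Then $\dot\zeta=0$, and we obtain
$$D\big(Z^\eps(0,\sigma),Z^\eps(1,\sigma)\big)\le C|t_{y'}-t_y|\int_0^1\Big(1+\frac{a^r(\tau)}\sigma\Big)d\tau,$$
where $a^r(\tau)=\sup\{a(q,t):\sigma\le|q|\le\sigma+Lr,\ |t-t_\tau|\le Lr\}$. By upper semicontinuity and compactness, $a^r$ is bounded and decreases to $a_\sigma(t_\tau)$ as $r\to0$.

Add the three inequalities, whose right sides do not involve $\eps$. Let first $\eps\to0$, using Lemma \ref{lem:thick} with $h=|q|\circ F_0$ and $h=|q|\circ F_1$. Then let $r\to0$.
\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\cD$ be polynomially bounded. The local Lipschitz Killing curvatures of a closed definable set are locally H\"older along the strata of any Whitney stratification.

More generally, suppose that $\Sigma$ is admissible and that $b(x)\to0$ as $x$ tends to any point of $Q\cap\{q=0\}$. Then there are real numbers $\alpha\le1$ and $\beta>0$ such that
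\begin{equation}\label{eq:rates}
a(q,t)\le C|q|^\alpha,\qquad b(q,t)\le C|q|^\beta\qquad(|q|,|t|\le3R).
\end{equation}
For every such pair $(\alpha,\beta)$ there is a constant $C'$ such that, for all $y,y'\in Y_R$ and all $k$,
$$D^\loc(y,y')+|\Lambda_k^\loc(A,y)-\Lambda_k^\loc(A,y')|\le C'|y-y'|^{\beta/(1-\alpha+\beta)}.$$
\end{thm}

\begin{proof}
The first assertion is trivial for strata of dimension $0$ or $n$. For the other strata it follows from the second assertion and the remarks after Definition \ref{def:ab}.

The definable function $s\mapsto\sup\{a(q,t):s\le|q|\le3R,\ |t|\le3R\}$ is finite by Lemma \ref{lem:lift}. The definable function $s\mapsto\sup\{b(q,t):|q|\le s,\ |t|\le3R\}$ tends to $0$ at $0$ by compactness. Polynomial boundedness now gives \eqref{eq:rates}.

Put $h=|y-y'|$. By Proposition \ref{prop:key},
$$D^\loc(y,y')\le C(\sigma^\beta+h\sigma^{\alpha-1})\qquad(0<\sigma\le R).$$
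If $\sigma=h^{1/(1-\alpha+\beta)}$ is at most $R$, this choice gives the required bound for $D^\loc$. Otherwise $h$ is bounded below, and the bound holds because $D^\loc$ is bounded. We conclude by Lemma \ref{lem:LK}.
\end{proof}

When $\alpha=\beta$, which corresponds to the strict Whitney conditions of Hironaka \cite{hironaka}, the H\"older exponent is the common value of $\alpha$ and $\beta$.

The next theorem assumes only admissibility. Put $\bar b(y)=\lim_{s\to0}b_y(s)$, the upper limit of $b$ at $\Phi(y)$. It vanishes if Whitney's condition (b) holds at the point $y$.

\begin{thm}\label{thm:point}
Let $\cD$ be polynomially bounded and let $\Sigma$ be admissible. There is a constant $C$ such that, for all $y\in Y_R$ and all $k$,
$$\limsup_{Y\ni y'\to y}|\Lambda_k^\loc(A,y')-\Lambda_k^\loc(A,y)|\le C\,\bar b(y).$$
If $\bar b(y)=0$, then $\Lambda_k^\loc(A,y')-\Lambda_k^\loc(A,y)=O(|y'-y|^\gamma)$ for some $\gamma>0$.
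\end{thm}

\begin{proof}
As in the previous proof, there is $N\ge1$ such that $1+a_\sigma(t)/\sigma\le C\sigma^{-N}$ for $|t|\le R$ and $\sigma\le R$. If $h=|t_y-t_{y'}|\le\sigma$, then $b_{y'}(2\sigma)\le b_y(3\sigma)$. The last part of Proposition \ref{prop:key} therefore gives
$$D^\loc(y,y')\le C\big(b_y(3\sigma)+h\sigma^{-N}\big).$$
For small $h$ take $\sigma=h^{1/(2N)}$. The right side becomes $C(b_y(3h^{1/(2N)})+h^{1/2})$, which tends to $C\bar b(y)$. If $\bar b(y)=0$, then $b_y(s)$ is bounded near $0$ by a positive power of $s$. Both statements now follow from Lemma \ref{lem:LK}.
\end{proof}

\subsection{Kuo--Verdier condition (w) and arbitrary structures}
From now on $\cD$ is any o-minimal structure.

\begin{thm}\label{thm:w}
Let $\Sigma$ be admissible and let $y\in Y_R$. Suppose that $a(q,t)\le|q|\,\varphi(|t-t_y|)$ for $t\ne t_y$, where $\varphi\ge0$ is definable and integrable near $0$. Then, with the constant of Proposition \ref{prop:key},
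$$D^\loc(y,y')\le C\int_0^{|t_{y'}-t_y|}(1+\varphi(s))\,ds$$
for every $y'\in Y_R$ such that $\varphi$ is bounded near $|t_{y'}-t_y|$. This includes all $y'\neq y$ close to $y$.
\end{thm}

\begin{proof}
We first show that $e_y(\sigma)\to0$ as $\sigma\to0$. The argument is a variant of Kuo's proof that the ratio test implies (b); compare \cite[Proposition 3.2]{tv}.

Translate so that $t_y=0$, and put $\tilde b(s)=\sup\{b(q,t):\max(|q|,|t|)=s\}$. We may assume that $\tilde b>0$ near $0$. Choose a definable arc $x(s)=(\rho(s)\theta(s),t(s))$ in $A'$ with
$$|\theta|=1,\qquad\rho>0,\qquad\max(\rho,|t|)=s,\qquad b(x(s))\ge\tilde b(s)/2.$$
For small $s$ it is $C^1$ and lies in one stratum. Every normal $\xi$ satisfies
$$\rho'\xi_\rho+\rho\langle\xi_\circ,\theta'\rangle+\langle\xi_t,t'\rangle=0,$$
so that $|\rho'|\,b\le\rho|\theta'|+a|t'|$ along the arc.

The function $\rho/s\le1$ is monotone near $0$. If it is nondecreasing, then $\rho'\ge\rho/s$. Otherwise it has a positive limit at $0$, which is also the limit of $\rho'$. In both cases $\rho'\ge\rho/(2s)$ for small $s$. Hence
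$$\frac{\tilde b(s)}s\le4\big(|\theta'|+\varphi(|t|)\,|t'|\big),$$
where the last term is absent if $t\equiv0$. The arc $\theta$ has finite length. If $t\not\equiv0$, then $t/|t|$ and $t'/|t'|$ have the same limit, so $|t'|\le2\frac d{ds}|t|$ for small $s$. Thus $\tilde b(s)/s$ is integrable near $0$. Being monotone near $0$, $\tilde b$ must then be nondecreasing there, and so it coincides with $b_y$. This proves that $e_y(\sigma)\to0$.

Near $\Phi(y')$ the function $a/|q|$ is bounded, so the same argument gives $e_{y'}(\sigma)\to0$. Finally $a_\sigma(t)/\sigma\le\varphi(|t-t_y|)$, and we let $\sigma\to0$ in \eqref{eq:key}.
\end{proof}

With $\varphi$ constant, this is the Lipschitz theorem of \cite{nv} for (w)-regular stratifications. With $\varphi$ integrable, it extends to all the $\Lambda_k^\loc$ the continuity of the density under condition $(r_{\int})$ proved in \cite{tv}.

Now let $\kappa$ and $\eta$ be definable functions on $(0,4R)$, with $\kappa\ge1$ nonincreasing and $\eta>0$ nondecreasing and bounded. For $\sigma,h>0$ put
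$$\bar\eta(\sigma)=\int_0^\sigma\frac{\eta(s)}s\,ds,\qquad M(h)=\min\Big\{1,\ \kappa(0^+)h,\ \inf_{0<\sigma\le R}\big(\bar\eta(\sigma)+h\kappa(\sigma)\big)\Big\},$$
where $\bar\eta$ and $\kappa(0^+)$ may be infinite. Note that $M(h)\to0$ as $h\to0$ if and only if $\kappa$ is bounded or $\bar\eta$ is finite.

\begin{thm}\label{thm:modulus}
Suppose that on $A'$
\begin{equation}\label{eq:general}
a(q,t)\le|q|\,\kappa(|q|),\qquad b(q,t)\le\eta(|q|).
\end{equation}
Then there is a constant $C$ such that, for all distinct $y,y'\in Y_R$ and all $k$,
$$D^\loc(y,y')+|\Lambda_k^\loc(A,y)-\Lambda_k^\loc(A,y')|\le C\,M(|y-y'|).$$
\end{thm}

\begin{proof}
The stratification is admissible, and $e_y(\sigma)\le\bar\eta(\sigma)$ for all $y$. The three terms in the definition of $M$ come respectively from the boundedness of $D^\loc$, from Theorem \ref{thm:w} with $\varphi=\kappa(0^+)$, and from Proposition \ref{prop:key}. We conclude by Lemma \ref{lem:LK}.
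\end{proof}

\subsection{Optimality}
Fix $m\ge2$ and $d\ge1$. Let $Y=\{0\}\times\R^d$ and let $\Phi$ be the identity. Like the example of \cite{tv}, ours are wedges with a variable opening.

Let $g(\rho,t)$ be a definable $C^2$ function, defined for small $\rho>0$ and small $t$, with $|g|\le1/2$. Suppose that for each $t_0$ there is a number $g_0(t_0)\in[-1/2,1/2]$ such that
\begin{equation}\label{eq:trace}
\sup\Big\{\frac\rho r\,|g(\rho,t)-g_0(t_0)|:\ 0<\rho\le r,\ |t-t_0|\le r\Big\}\to0\qquad(r\to0).
\end{equation}
This holds in particular if $g(\rho,t)\to g_0(t_0)$ as $(\rho,t)\to(0,t_0)$. Let $A_g$ be the closure of
$$\{(q,t):\ q\ne0,\ 0\le q_2\le(1+g(|q|,t))\,q_1\}.$$

\begin{lem}\label{lem:wedge}
Near the origin, $A_g\setminus Y$ has a Whitney stratification with
$$a\le\rho\,|\nabla_tg|,\qquad b\le\rho\,|\partial_\rho g|\qquad(\rho=|q|).$$
For $1\le k\le n$ there are constants $c_k$ and $c_k'>0$ such that, for small $t$,
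$$\Lambda_k^\loc(A_g,(0,t))=c_k+c_k'\arctan(1+g_0(t)).$$
\end{lem}

\begin{proof}
The set $A_g\setminus Y$ is a $C^2$ manifold with corners. Its interior, its two faces and its edge $\{q_1=q_2=0,\ q\ne0\}$ form a Whitney stratification. We have $a=b=0$ except on the face $q_2=(1+g)q_1$. A normal to this face is
$$\big(e_2-(1+g)e_1-q_1\partial_\rho g\,\theta,\ -q_1\nabla_tg\big),$$
where $e_1,e_2$ are the first basis vectors of $\R^m$. On the face, $e_2-(1+g)e_1$ is orthogonal to $\theta$ and has norm at least $1$. This gives the bounds on $a$ and $b$.

For $0\le\vartheta\le\pi$, let $W_\vartheta\subset\R^n$ be the convex cone of points such that $(q_1,q_2)$ lies in the closed sector of arguments $[0,\vartheta]$. Fix $t_0$ and put $g_s=(1-s)g+sg_0(t_0)$. Consider the sets
$$O\cap r^{-1}\big((A_{g_s}\cup\{|q|\le\eps\})-(0,t_0)\big),\qquad0\le s\le1,$$
stratified as in Step 2 of the proof of Proposition \ref{prop:key}. They form a motion that depends definably on $r$ and $\eps$. On the moving face we take as velocity the rotation of the $(q_1,q_2)$-plane with angular speed $\partial_s\arctan(1+g_s)$, which preserves $|q|$ and $t$. On the other strata we take the velocity $0$. By \eqref{eq:trace}, the speed tends to $0$ with $r$, uniformly in $\eps$ and $s$. Proposition \ref{prop:motion} and Lemmas \ref{lem:thick} and \ref{lem:LK} give
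$$\Lambda_k^\loc(A_g,(0,t_0))=f\big(\arctan(1+g_0(t_0))\big),\qquad f(\vartheta)=\frac{\Lambda_k(W_\vartheta\cap\B^n_{(0,1)})}{\mu_k}.$$

On compact convex sets, $\Lambda_k$ is a positive multiple of the mean volume of the projections onto $k$-planes. So $f$ is nondecreasing and $f(\pi)>f(0)$. Additivity and rotation invariance give $f(\vartheta+\vartheta')+f(0)=f(\vartheta)+f(\vartheta')$ for $\vartheta+\vartheta'\le\pi$. Hence $f$ is affine with positive slope.
\end{proof}

\begin{exa}[The exponent in Theorem \ref{thm:main}]
Let $\alpha\le1$ and $\beta>0$. Put $N=1-\alpha+\beta$, $\gamma=\beta/N$ and
$$g(\rho,t)=(|t|^2+\rho^{2N})^{\gamma/2}.$$
Then $|\nabla_tg|\le\rho^{N(\gamma-1)}=\rho^{\alpha-1}$ and $\rho|\partial_\rho g|\le\beta\rho^\beta$, so \eqref{eq:rates} holds. Since $g_0(t)=|t|^\gamma$, no $\Lambda_k^\loc$ is H\"older with an exponent larger than $\gamma$.

The set is semialgebraic if $\alpha$ and $\beta$ are rational. In general it is definable in the polynomially bounded structure generated by the power functions \cite{miller}. For $\alpha>0$ it is Whitney regular along $Y$, so no exponent works for all semialgebraic Whitney stratifications, even in $\R^3$. For $\alpha\le0$, condition (a) fails at the origin, as one sees along $|t|=\rho^N$, and yet Theorem \ref{thm:main} applies.
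\end{exa}

\begin{exa}[The bound in Theorem \ref{thm:point}]
Let $d=2$ and $g=t_2t_1^2/(t_1^2+\rho)$. Then $a\le C\sqrt\rho$ and $b\le|t_2|/4$. Condition \eqref{eq:trace} holds with $g_0=t_2$ for $t_1\ne0$ and $g_0=0$ for $t_1=0$. At the points $y\in Y$ with $t_1=0$, the curvatures have a jump of order $|t_2|\ge4\bar b(y)$. So the bound in Theorem \ref{thm:point} has the right order. Here (b) holds at the origin, although the curvatures are not continuous on any neighborhood of the origin in $Y$.
\end{exa}

\begin{thm}\label{thm:sharp}
Let $\kappa$ and $\eta$ be as in Theorem \ref{thm:modulus}. There is a set $A_g$, definable in an o-minimal expansion of $\cD$, which satisfies \eqref{eq:general} near the origin and for which
$$|\Lambda_k^\loc(A_g,(0,t))-\Lambda_k^\loc(A_g,0)|\ge c\,M(|t|)$$
for some $c>0$, all $1\le k\le n$ and all small $t=(t_1,0,\dots,0)\ne0$. In particular, \eqref{eq:general} forces continuity in all o-minimal structures if and only if $\kappa$ is bounded or $\int_0\eta(s)\,ds/s<\infty$.
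\end{thm}

\begin{proof}
We work in the Pfaffian closure of $\cD$. It is o-minimal and contains the primitives of continuous definable functions of one variable \cite{speissegger}. The functions of one variable below are $C^2$ for small positive arguments. We may multiply $g$ by a small constant, so constant factors in \eqref{eq:general} and in the bound on $|g|$ do not matter.

\textit{\underline{Case 1}: $\kappa$ is bounded.} Take $g=t_1$ and use $M(h)\le\kappa(0^+)h$.

\textit{\underline{Case 2}: $\bar\eta$ is finite.} The function $H=\bar\eta/\kappa$ tends to $0$ at $0$, and $H'>0$. Put $\psi=\bar\eta\circ H^{-1}$. Then $\psi(x)/x=\kappa(H^{-1}(x))$ is nonincreasing, so $0\le\psi'(x)\le\psi(x)/x$. Since $\psi(x)\ge x$ and $\psi(0^+)=0$, the function $\psi'(x)/x$ is unbounded near $0$. By the monotonicity theorem it is decreasing there. Let
$$g(\rho,t)=\psi(S),\qquad S=\sqrt{|t|^2+H(\rho)^2}\ge H(\rho).$$
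Then
\begin{gather*}
|\nabla_tg|\le\frac{\psi(S)}S\le\kappa(\rho),\\
0\le\partial_\rho g=\frac{\psi'(S)}S\,H(\rho)H'(\rho)\le\psi'(H(\rho))H'(\rho)=\frac{\eta(\rho)}\rho.
\end{gather*}
We have $g_0(t)=\psi(|t|)$ and $g_0(0)=0$. The choice $\sigma=H^{-1}(|t|)$ gives $M(|t|)\le2\bar\eta(\sigma)=2\psi(|t|)$.

\textit{\underline{Case 3}: $\kappa$ is unbounded and $\bar\eta=\infty$.} Fix a small $\rho_0>0$ and put
$$\ell_0(\rho)=\int_\rho^{\rho_0}\frac{\eta(s)}s\,ds,\qquad\ell=\min(\kappa,\ell_0).$$
As $\rho\to0$ we have $\ell\to\infty$ and $\ell=O(\log(1/\rho))$. The limit of $\ell'/\ell_0'$ exists in $[0,\infty]$ by o-minimality, and it is at most $1$ by l'H\^opital's rule. So $|\ell'|\le2\eta(\rho)/\rho$ for small $\rho$. Let
$$g(\rho,t)=j(t_1\ell(\rho)),\qquad j(x)=\frac{x^2}{1+x^2}.$$
Since $j'(x)$ and $xj'(x)$ are bounded, $|\nabla_tg|\le C\kappa(\rho)$ and $|\partial_\rho g|\le C|\ell'|/\ell\le C\eta(\rho)/\rho$. Condition \eqref{eq:trace} holds with $g_0=1$ where $t_1\ne0$. It holds with $g_0=0$ where $t_1=0$, because $j(x)\le|x|$ and $\rho\ell(\rho)\to0$. Thus $g_0$ jumps at the origin, while $M\le1$.

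In each case the conclusion follows from Lemma \ref{lem:wedge}.
\end{proof}

\begin{rem}
If $s\kappa(s)$ and $\eta(s)$ tend to $0$ with $s$, the sets of Theorem \ref{thm:sharp} are Whitney regular along $Y$. So the modulus $M$ is optimal among Whitney stratifications as well. Throughout, optimality refers to the class of all sets with the given rates. An individual set may have more regular curvatures.
\end{rem}

\end{document}
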